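\documentclass[pra,superscriptaddress,twocolumn]{revtex4}

\usepackage{amsfonts,amssymb,amsmath}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Optimal recovery of a quantum walk via joint and coin-by-coin erasure of which-way information}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

A quantum walk that uses a fresh coin at every step spreads like a classical random walk, because the coins keep a record of the path. It is known that a joint measurement of all $T$ coins can erase this record and restore a ballistic distribution. Here, we determine how often the quantum walk can be restored and whether the coins have to be measured jointly. The optimal joint measurement recovers the complete state of the symmetric Hadamard walk with probability asymptotic to $\frac15\sqrt{2\pi T}(3/4)^T$, which improves the known scheme by a factor of order $\sqrt T$. We also construct an adaptive eraser that measures one coin at a time. For every pure target it is within a factor $\binom{T+3}{3}$ of the best separable measurement, and it yields the uniform superposition at the optimal rate $2^{-T}$. Finally, we find the exact optimal rate at which single-coin measurements recover the spatial state of a quantum walk. It is about $0.67^T$ for the Hadamard walk, it is always exponentially below the joint optimum, and it does not improve if a vanishing error is allowed.

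\end{abstract}

\maketitle

\section{Introduction}

A classical random walker follows the outcomes of independent coin tosses. After $T$ steps it is typically found at a distance of order $\sqrt T$ from the origin, and the list of outcomes tells exactly how it got there.

A quantum walker reuses a single quantum coin, which is too small to hold such a list. Different paths interfere and the distance grows linearly in $T$ \cite{Aharonov,Ambainis}. The multi-coin quantum walk connects the two processes \cite{MCQW1,MCQW2}. If a new quantum coin is supplied at each step, the evolution is still unitary, but the whole path is written on the coins and the spatial distribution is binomial.

A record that is stored coherently can be removed by a quantum eraser \cite{QEraser}. Lewandowski, Kopyciuk and Kurzy\'nski applied this idea to the multi-coin walk \cite{LKK}. They obtained uniform superpositions of positions with probability $(T+1)2^{-T}$ and proved that this value is optimal. They also obtained the Hadamard walk distribution by a rank-1 projection. They evaluated its probability ${\cal N}_T$ for the first few $T$ and remarked that a better strategy might exist. Both of their measurements act jointly on $T$ coins, so all coins must be stored until the end and then projected onto entangled states.

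In this work we find the optimal strategy for recovering the quantum walk, together with the exact asymptotics of its success probability. We then show that every spatial state can be obtained without storing the coins, by a protocol that is optimal among single-coin strategies up to a polynomial factor for each pure target. For the uniform superposition it loses less than a factor $2(T+1)$ with respect to the joint measurement. For the quantum walk the loss is exponential, and we determine the optimal exponent.

Our work is related to several lines of research. The ensembles that unrestricted measurements can prepare on one half of an entangled state are classified in \cite{HJW}. Erasure as a way to undo decoherence was studied in \cite{GW,Buscemi}, and erasure with access to a part of the environment in \cite{Miatto}. The exponential tails of quantum walks, which turn out to control the joint optimum, were obtained by saddle-point methods in \cite{CIR,ST}. Walks with one persistent, time-dependent coin were used for state engineering in \cite{Innocenti}, where no record of the path is created.

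The closest precursors of our single-coin protocol are the schemes of Vogel, Akulin and Schleich \cite{VAS} and of Dakna et al. \cite{Dakna}. They build a state by a sequence of post-selections determined by roots of polynomials, and each step waits for one prescribed outcome. Our new ingredient is a measurement that accepts \emph{any} root that has not been used yet, with weights that make the whole sequence nearly optimal. For the uniform superposition this raises the rate from $4^{-T}$ to $2^{-T}$.

\section{Preliminaries}

\subsection*{Discrete-time quantum walks}

We consider a discrete-time quantum walk (DTQW) on the line. Let $X|x\rangle=|x+1\rangle$. One step of the walk is $U=U(X)$, where
\begin{equation}
U(z)=\begin{pmatrix} z&0\\0&z^{-1}\end{pmatrix}C,\qquad
C=\begin{pmatrix} a&b\\ b&-a\end{pmatrix},
\end{equation}
with $a,b>0$ and $a^2+b^2=1$. The Hadamard walk has $a=b$. We write $U(z)^T=\sum_x W_xz^x$, where here and below $x\in\{-T,-T+2,\ldots,T\}$. A walk that starts at the origin with the coin state $|\chi\rangle$ ends in
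\begin{equation}
|\Psi_T\rangle=\sum_x|x\rangle\otimes W_x|\chi\rangle .
\end{equation}
Its spatial distribution is $q(x)=\|W_x\chi\|^2$ and its reduced spatial state is denoted by $\sigma_T$.

The matrix $U(z)$ has trace $a(z-z^{-1})$ and determinant $-1$. For $z=e^{ik}$ its eigenvalues are $e^{i\Omega}$ and $-e^{-i\Omega}$, where
\begin{equation}
\Omega(k)=\arcsin(a\sin k),
\end{equation}
so $\pm\Omega'(k)$ are the group velocities. For any $z\ne0$ let $\lambda(z)\geq1$ be the spectral radius of $U(z)$. We have $\|U(z)\|\le1+|z-z^{-1}|\le3\lambda(z)/a$, and the triangular (Schur) form of $U(z)$ gives
\begin{equation}\label{power}
\|U(z)^T\|\le c_T\,\lambda(z)^T,\qquad c_T=1+3T/a .
\end{equation}

\subsection*{Multi-coin quantum walks}

In the multi-coin quantum walk (MCQW) there are $T$ coins, each prepared in $(|0\rangle+|1\rangle)/\sqrt2$. At step $j$ the particle is shifted by $X$ if coin $j$ shows $0$ and by $X^{-1}$ if it shows $1$. Starting from the origin, one gets \cite{LKK}
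\begin{equation}\label{phiT}
|\phi_T\rangle=\sum_x\sqrt{p(x)}\,|x\rangle\otimes|\Gamma_x\rangle,
\end{equation}
where $p(x)=2^{-T}\binom{T}{(T+x)/2}$ and $|\Gamma_x\rangle$ is the Dicke state with $(T+x)/2$ zeros.

An erasure strategy is a measurement of the coins together with a set of accepted outcomes. The successful outcomes in \cite{LKK} differ by known momentum kicks $|x\rangle\mapsto e^{i\theta x}|x\rangle$, and we allow the same freedom. A strategy \emph{recovers} a state if this is the state conditioned on acceptance, after an outcome-dependent kick has been undone.

We call a strategy \emph{joint} if the measurement is unrestricted. We call it \emph{coin-by-coin} if the coins are measured one after another, each with a positive operator valued measure (POVM) that may depend on the earlier outcomes. In this case a coin can be measured right after its step, reset and used again. Our upper bounds for such strategies hold in the larger class of \emph{separable} strategies, whose POVM elements are sums of tensor products of positive single-coin operators.

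\section{Results}

Our goal is to recover states and not only distributions. The reason is that a distribution alone does not witness erasure. One can read the path from the coins and accept with a probability proportional to $q(x)/p(x)$, which reproduces $q(x)$ with no coherence at all.

We first treat arbitrary pure targets, for which the results are Eqs. (\ref{sandwich}) and (\ref{universal}). Next, we find the optimal probability of recovering the DTQW with joint strategies, Eq. (\ref{joint}), and with coin-by-coin strategies, Eq. (\ref{main}). We end with the uniform superposition, Eq. (\ref{uniform}).

\subsection*{Analysis of conditional states}

We identify a spatial vector $\sum_x\psi_x|x\rangle$ with the function $\psi(z)=\sum_x\psi_xz^x$. This is a homogeneous polynomial of degree $T$ in $z$ and $z^{-1}$, so it factorizes as
\begin{equation}\label{factor}
\psi(z)=\prod_{j=1}^T\langle u_j|\zeta(z)\rangle,\qquad|\zeta(z)\rangle=z|0\rangle+z^{-1}|1\rangle .
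\end{equation}
This is the Majorana representation \cite{Majorana}. The vectors $|u_j\rangle$ are unique up to their order and up to scalars whose product is one. Therefore, for a qubit state
\begin{equation}
\rho=\frac12\begin{pmatrix}1+r_3&r_1-ir_2\\ r_1+ir_2&1-r_3\end{pmatrix}
\end{equation}
we can define
\begin{equation}\label{K}
L_\psi(\rho)=\prod_{j=1}^T\langle u_j|2\rho|u_j\rangle,\quad K(\psi)=\int L_\psi(\rho)\,d\rho,
\end{equation}
where $d\rho$ is the uniform probability measure on the Bloch ball. Note that $K(c\psi)=|c|^2K(\psi)$. A momentum kick rotates the ball, so it does not change $K$.

Consider a separable strategy and split its accepted elements into rank-1 products $\Pi_i$. An element $\Pi_i=\bigotimes_j|v_j\rangle\langle v_j|$ leaves the particle in the unnormalized state $2^{-T/2}\prod_j\langle v_j|\zeta(z)\rangle$. Write this state as $\sqrt{p_i}\,\psi_i$ with $\|\psi_i\|=1$, so that $p_i$ is the probability of the outcome. Then $p_iL_{\psi_i}(\rho)=\tr(\Pi_i\rho^{\otimes T})$. Since $\sum_i\Pi_i\le\openone$, we obtain
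\begin{equation}\label{budget}
\sum_ip_iK(\psi_i)\le1 .
\end{equation}
In particular, no separable strategy recovers a unit vector $\psi$ with probability greater than $1/K(\psi)$.

We will need two more facts. The first is that the average in (\ref{K}) is close to the maximum, by the shrinking argument of \cite{BK}. For a fixed $\rho$ the states $(1-\epsilon)\rho+\epsilon\rho'$ fill a fraction $\epsilon^3$ of the ball, and on them $L_\psi\ge(1-\epsilon)^TL_\psi(\rho)$. Taking $\epsilon=1/(T+1)$ gives
\begin{equation}\label{shrink}
K(\psi)\ge\frac{L_\psi(\rho)}{e\,(T+1)^3}\qquad\text{for all }\rho .
\end{equation}

The second is a normal form of (\ref{factor}). Each factor is proportional to one of
\begin{equation}
\ell^+_w=z+\bar wz^{-1},\qquad\ell^-_w=wz+z^{-1},
\end{equation}
with $|w|\le1$. Hence $\psi=m\prod_j\ell^{\pm}_{w_j}$ for some constant $m$, and
\begin{equation}\label{modulus}
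|\psi(e^{ik})|=|m|\prod_j|1+w_je^{2ik}| .
\end{equation}
The function $L_\psi(\rho)$ is $|m|^2$ times the product of the numbers
\begin{equation}\label{onefactor}
1+|w_j|^2\pm r_3(1-|w_j|^2)+2\,\mathrm{Re}\,[w_j(r_1-ir_2)] .
\end{equation}

\subsection*{Which-way information erasure coin by coin}

We now aim to approach the bound $1/K(\psi)$. If a POVM element $c|u_j\rangle\langle u_j|$ is registered on one coin, the corresponding step acts on the particle as $\sqrt{c/2}\,\langle u_j|\zeta(X)\rangle$. These operators commute. Thus $\psi$ is recovered whenever each $u_j$ is registered exactly once, in any order.

For $S\subseteq\{1,\ldots,T\}$ define
\begin{equation}
I(S)=\int_{Y\ge0}e^{-\tr Y}\prod_{j\in S}\langle u_j|Y|u_j\rangle\,dY,
\end{equation}
where $dY$ is the Lebesgue measure on Hermitian $2\times2$ matrices. The protocol keeps a classical list $S$ of unused factors, which is initially the full set $S_0$. The next coin is measured with the elements
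\begin{equation}\label{povm}
E_j=\frac{I(S\setminus\{j\})}{I(S)}\,|u_j\rangle\langle u_j|,\qquad j\in S,
\end{equation}
and $E_?=\openone-\sum_{j\in S}E_j$. After the outcome $j$ we remove $j$ from $S$. After the outcome $?$ we reject.

We have to check that $E_?\ge0$. For a state $\rho$ and $\epsilon\ge0$, the translation $Y\mapsto Y+\epsilon\rho$ maps the positive cone into itself. The integrand of $I(S)$ is non-negative on the cone, so
\begin{equation}\label{translate}
e^{-\epsilon}\int_{Y\ge0}e^{-\tr Y}\prod_{j\in S}\langle u_j|Y+\epsilon\rho|u_j\rangle\,dY\le I(S),
\end{equation}
with equality at $\epsilon=0$. The derivative at $\epsilon=0$ is therefore non-positive, which reads
\begin{equation}
\sum_{j\in S}I(S\setminus\{j\})\,\langle u_j|\rho|u_j\rangle\le I(S).
\end{equation}
This says that $\tr(\rho E_?)\ge0$ for all $\rho$, as required.

Along every accepted sequence the weights in (\ref{povm}) telescope to $I(\emptyset)/I(S_0)$. Substituting $Y=s\rho$, with $dY\propto s^3ds\,d\rho$, we find
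\begin{equation}
\frac{I(S_0)}{I(\emptyset)}=\frac{(T+3)!}{3!}\,2^{-T}K(\psi).
\end{equation}
There are $T!$ accepted sequences. Together they leave the particle in the unnormalized state
\begin{equation}\label{output}
T!\,2^{-T}\frac{I(\emptyset)}{I(S_0)}|\psi\rangle\langle\psi|=\frac{|\psi\rangle\langle\psi|}{\binom{T+3}{3}K(\psi)} .
\end{equation}
As a result, for every unit vector $\psi$ the optimal coin-by-coin probability $P_{\rm loc}$ and the optimal separable probability $P_{\rm sep}$ obey
\begin{equation}\label{sandwich}
\frac{1}{\binom{T+3}{3}K(\psi)}\le P_{\rm loc}(\psi)\le P_{\rm sep}(\psi)\le\frac1{K(\psi)} .
\end{equation}
Averages similar to (\ref{K}), with similar binomial factors, appear in universal portfolios \cite{Cover} and in the post-selection technique \cite{CKR}. Here they supply the weights of a measurement.

Let us also bound $K$ for an arbitrary unit vector. Write $r_1-ir_2=2t/(1+|t|^2)$ with $|t|\le1$. Then $|r_3|\le y$, where $y=(1-|t|^2)/(1+|t|^2)$. Replacing $\pm r_3$ by $y$ turns (\ref{onefactor}) into $(1+y)|1+w_jt|^2$, therefore
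\begin{equation}\label{outer}
L_\psi(\rho)\le(1+y)^T|\tilde\psi(t)|^2,\quad\tilde\psi(t)=m\prod_j(1+w_jt).
\end{equation}
By (\ref{modulus}) and Parseval's identity the coefficients of $\tilde\psi$ form a unit vector, so the average of $|\tilde\psi(t)|^2$ over the phase of $t$ is at most one. Under $d\rho$ the variable $y$ has density $3y^2\le\frac34(1+y)^2$ on $[0,1]$. It follows that $K(\psi)\le6\cdot2^T/(T+3)$, and
\begin{equation}\label{universal}
P_{\rm loc}(\psi)\ge\frac{2^{-T}}{(T+1)(T+2)}\qquad\text{for every }\psi .
\end{equation}
Even joint strategies cannot guarantee a better exponent, since the target $|x=T\rangle$ cannot be obtained with probability above $p(T)=2^{-T}$.

\subsection*{Recovering DTQW with a joint measurement}

Our next goal is to recover $|\Psi_T\rangle$. As observed in \cite{LKK}, a strategy that produces the distribution $q$ with probability $P$ must obey $Pq(x)\le p(x)$. Hence $P$ is at most
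\begin{equation}\label{min}
P_{\rm joint}=\min_x\frac{p(x)}{q(x)} .
\end{equation}
A standard steering measurement \cite{HJW}, in the Fourier form used in \cite{LKK} for the uniform case, attains this value. For $n=0,\ldots,T$ let
\begin{equation}
M_n=\sqrt{\frac{P_{\rm joint}}{T+1}}\sum_x\frac{e^{i\pi nx/(T+1)}}{\sqrt{p(x)}}\,W_x|\chi\rangle\langle\Gamma_x| .
\end{equation}
These operators map the $T$ coins to a single one. The sum $\sum_nM_n^\dagger M_n$ is diagonal in the Dicke states, with entries $P_{\rm joint}q(x)/p(x)\le1$. Each $M_n$ turns (\ref{phiT}) into $|\Psi_T\rangle$ up to a kick, with probability $P_{\rm joint}/(T+1)$. Thus (\ref{min}) is the optimum for $q$, for $\sigma_T$ and for $|\Psi_T\rangle$ alike. In comparison, the projection of \cite{LKK} succeeds with probability
\begin{equation}\label{NT}
{\cal N}_T=\Big(\sum_x\frac{q(x)}{p(x)}\Big)^{-1}.
\end{equation}
In the five-step example given there ${\cal N}_5=5/36$, whereas $P_{\rm joint}=5/11$.

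It remains to evaluate (\ref{min}). We first locate the minimum. For $\mu\ge0$ define $\omega(\mu)$ by $\sinh\omega=a\sinh\mu$. The condition $\lambda(z)\le e^{\omega}$ means that $\frac12\tr\,U(z)$ lies in the filled ellipse with real semi-axis $\sinh\omega$ and imaginary semi-axis $\cosh\omega$. For $|z|=e^\mu$ this number runs over the ellipse with semi-axes $a\sinh\mu=\sinh\omega$ and $a\cosh\mu<\cosh\omega$. So $\lambda(z)\le e^\omega$ on this circle, and for $\mu>0$ equality holds only at $z=\pm e^\mu$. Cauchy's estimate and (\ref{power}) give $\|W_x\|\le c_Te^{\omega T-\mu x}$.

For $0\le x<T$ choose $\mu$ such that $\tanh2\mu=x/T$. The tilted binomial distribution $p(x')e^{2\mu x'}/\cosh^T2\mu$ then has its mode at $x'=x$, where it is at least $1/(T+1)$. Consequently,
\begin{equation}\label{global}
\frac{\|W_x\|^2}{p(x)}\le(T+1)\,c_T^2\,\big(e^{-2\omega}\cosh2\mu\big)^{-T},
\end{equation}
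and the limit $\mu\to\infty$ covers $x=T$. Using $\cosh2\mu=1+2a^{-2}\sinh^2\omega$ and completing the square, we get
\begin{equation}\label{square}
e^{-2\omega}\cosh2\mu=R+\frac{(e^{-2\omega}-b^2)^2}{2a^2},\quad R=\frac{1+b^2}{2}.
\end{equation}
The square vanishes at $\mu=\mu_0$, where $\sinh\mu_0=a/(2b)$. This corresponds to $x/T=v$, with
\begin{equation}
v=\tanh2\mu_0=\omega'(\mu_0)=\frac{a\sqrt{1+3b^2}}{1+b^2}.
\end{equation}
The quantity $e^{-2\omega}$ is strictly decreasing in $x/T$, with a non-zero derivative at $v$. Therefore, for $|x-vT|>T^{3/5}$ the bound (\ref{global}) is $O(R^{-T}e^{-cT^{1/5}})$ for some $c>0$.

For $|x-vT|\le T^{3/5}$ we evaluate the Cauchy integral by the saddle-point method, as in \cite{CIR,ST}. Take the circle $|z|=e^\mu$ on which $\omega'(\mu)=x/T$. The points $\pm e^\mu$ are the only maxima of $\lambda$ on it, and they contribute equally because $U(-z)=-U(z)$. They are non-degenerate saddles, since $\mu\to\mu_0$ and
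\begin{equation}
\omega''_0\equiv\omega''(\mu_0)=\frac{a^2(1-v^2)}{1+b^2},\quad\sqrt{1-v^2}=\frac{2b^2}{1+b^2}.
\end{equation}
Put $\delta=(x-vT)/\sqrt T$. We expand the exponent $\omega T-\mu x$ to second order in $\delta$ and apply Stirling's formula to $p$. The cubic terms are $O(T^{-1/5})$, so uniformly in our range
\begin{eqnarray}
W_x&=&\frac{2\,b^{-T}e^{-\mu_0x}}{\sqrt{2\pi T\omega_0''}}\,e^{-\frac{\delta^2}{2\omega_0''}}\,[F+o(1)],\\
p(x)&=&\frac{2e^{-2\mu_0x}\cosh^T2\mu_0}{\sqrt{2\pi T(1-v^2)}}\,e^{-\frac{\delta^2}{2(1-v^2)}}[1+o(1)].\quad
\end{eqnarray}
Here $F$ is the spectral projector of $U(e^{\mu_0})$ for the eigenvalue $1/b$. The other eigenvalue is $-b$, hence
\begin{equation}
F=\frac{U(e^{\mu_0})+b}{b^{-1}+b}=\frac{\sqrt{1+3b^2}}{1+b^2}\,|d_+\rangle\langle e_+|,
\end{equation}
with unit vectors $d_+\propto(e^{3\mu_0},1)$ and $e_+\propto(e^{\mu_0},1)$. Combining these formulas gives
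\begin{equation}\label{peak}
\frac{W_x}{\sqrt{p(x)}}=\sqrt{D_T}\,e^{-\kappa\delta^2/2}\,\big[\,|d_+\rangle\langle e_+|+o(1)\big],
\end{equation}
where
\begin{equation}
D_T=\frac{(1+3b^2)R^{-T}}{a^2b^2\sqrt{2\pi T}},\quad\kappa=\frac{(1+b^2)^2(1+3b^2)}{8a^2b^4}.
\end{equation}

Negative $x$ follow by symmetry. If $J$ is the real rotation by $\pi/2$, then $JU(z)J^{-1}=U(-1/z)$, so $W_{-x}=(-1)^TJW_xJ^{-1}$. There is thus a second peak at $-vT$, with vectors $d_-=Jd_+$ and $e_-=Je_+$, which are orthogonal to $d_+$ and $e_+$, respectively. We conclude that
\begin{equation}\label{joint}
P_{\rm joint}\sim\frac{a^2b^2\sqrt{2\pi T}}{(1+3b^2)\max_\pm|\langle e_\pm|\chi\rangle|^2}\left(\frac{1+b^2}{2}\right)^{T},
\end{equation}
where $\sim$ means that the ratio tends to one. Summing the two Gaussian peaks in (\ref{NT}) gives
\begin{equation}\label{NTasym}
{\cal N}_T\sim\frac{2}{D_T}\sqrt{\frac{\kappa}{\pi T}}=\frac{a(1+b^2)}{\sqrt{1+3b^2}}\,R^T .
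\end{equation}
For the Hadamard walk with $|\chi\rangle=(|0\rangle+i|1\rangle)/\sqrt2$ these become
\begin{equation}
P_{\rm joint}\sim\frac{\sqrt{2\pi T}}{5}\Big(\frac34\Big)^T,\quad{\cal N}_T\sim\frac{3}{2\sqrt5}\Big(\frac34\Big)^T .
\end{equation}
The gain is therefore unbounded. Note that the limiting sites lie at $|x|/T=\sqrt5/3$, slightly beyond the ballistic fronts at $1/\sqrt2$.

Equation (\ref{peak}) has one more consequence. Let the operator $M=\sum_xp(x)^{-1/2}\langle\Gamma_x|\otimes W_x$ act on the $T$ coins and on a spare qubit. It turns the MCQW evolution $\sum_x\sqrt{p(x)}X^x\otimes|\Gamma_x\rangle$ into $U^T$. Since $d_+\perp d_-$, we have $MM^\dagger={\cal N}_T^{-1}[\openone+o(1)]$. Hence the Kraus operator $M/\|M\|$ restores the whole unitary $U^T$, on an unknown state of the particle and the qubit, with probability asymptotic to ${\cal N}_T$.

\subsection*{Recovering DTQW coin by coin}

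A coin-by-coin strategy leaves no coin behind, so its natural target is $\sigma_T=\sum_{c=0,1}|\psi^{(c)}\rangle\langle\psi^{(c)}|$, where $\psi^{(c)}(z)=\langle c|U(z)^T|\chi\rangle$. We choose $c$ with probability proportional to $K(\psi^{(c)})$ and run the protocol (\ref{povm}). By (\ref{output}), this recovers $\sigma_T$ exactly, with probability
\begin{equation}\label{mixed}
\binom{T+3}{3}^{-1}\big[K(\psi^{(0)})+K(\psi^{(1)})\big]^{-1}.
\end{equation}

To estimate $K$, introduce for $0<\theta<\pi/2$ the polynomials of degree two
\begin{equation}
Q_\theta(z)=a^2(z^2+z^{-2}+2\tau),\qquad\tau=\frac{2\cos^2\theta}{a^2}-1 .
\end{equation}
If $\xi$ is an eigenvalue of $U(z)$ with $|\xi|\ge1$, then $Q_\theta(z)=\xi^2(1+\xi^{-2}e^{2i\theta})(1+\xi^{-2}e^{-2i\theta})$. Jensen's formula gives
\begin{equation}\label{jensen}
\ln\lambda(z)=\frac1\pi\int_0^{\pi/2}\ln|Q_\theta(z)|\,d\theta .
\end{equation}
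For $\psi=\psi^{(c)}$, Eq. (\ref{power}) therefore implies
\begin{equation}\label{compare}
\ln|\psi|^2\le2\ln c_T+\frac T\pi\int_0^{\pi/2}\ln|Q_\theta|^2d\theta .
\end{equation}

Regard $\psi$ and $Q_\theta$ as homogeneous polynomials of the vector $|\zeta\rangle$. Both sides of (\ref{compare}) change in the same way when $|\zeta\rangle$ is rescaled, so the inequality holds for all vectors with non-zero entries. Let $\rho$ have full rank, put $|\zeta\rangle=\sqrt{2\rho}\,|n\rangle$ and average over Haar-random unit vectors $|n\rangle$. This kind of logarithmic averaging is known from work on permanents of positive matrices \cite{AGOS,YP}. Since $|\langle0|n\rangle|^2$ is uniform on $[0,1]$, the average of $\ln|\langle u|\zeta\rangle|^2$ equals $\ln\langle u|2\rho|u\rangle-1$. The terms $-1$ add up to $-T$ on each side, and we are left with
\begin{equation}\label{Lbound}
\ln L_\psi(\rho)\le2\ln c_T+\frac T\pi\int_0^{\pi/2}\ln L_{Q_\theta}(\rho)\,d\theta .
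\end{equation}

The function $\ln L_{Q_\theta}$ is concave. It is also invariant under $(r_2,r_3)\mapsto(-r_2,-r_3)$, because $Q_\theta(z)=Q_\theta(1/z)$. Hence it does not decrease when $\rho$ is replaced by the state $\rho_r$ with Bloch vector $(r,0,0)$, where $r=r_1$. Next, write $Q_\theta=a^2(z+w/z)(z+w^{-1}/z)$ with $w+w^{-1}=2\tau$. For $\tau\le1$ we have $|w|=1$ and $L_{Q_\theta}(\rho_r)=4a^4(1+r\tau)^2$. For $\tau\ge1$ the number $w$ is positive and $L_{Q_\theta}(\rho_r)=4a^4(\tau+r)^2$. The last term of (\ref{Lbound}) is thus at most $Tf(r)$, where
\begin{equation}\label{f1}
f(r)=\frac2\pi\int_0^{\pi/2}\ln\big(2a^2\max\{1+r\tau,\ \tau+r\}\big)\,d\theta .
\end{equation}
Define
\begin{equation}\label{Rloc}
R_{\rm loc}=\exp\Big[-\sup_{|r|<1}f(r)\Big].
\end{equation}
We have shown that $K(\psi^{(c)})\le c_T^2R_{\rm loc}^{-T}$, so (\ref{mixed}) yields
\begin{equation}\label{achieve}
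P_{\rm loc}(\sigma_T)\ge\frac{R_{\rm loc}^T}{2c_T^2\binom{T+3}{3}} .
\end{equation}

It is useful to express $f$ through the group velocity. Apply (\ref{jensen}) at a point of the unit circle with $z^2+z^{-2}=2r$, where $\lambda=1$. This shows that $\ln(2a^2|\tau+r|)$ integrates to zero. We subtract it from the integrand of (\ref{f1}), which leaves only the range $\tau<1$. There we substitute $\cos\theta=a\sin k$ and obtain
\begin{equation}\label{f2}
f(r)=\frac1\pi\int_0^{\pi}|\Omega'(k)|\ln\frac{1-r\cos2k}{|r-\cos2k|}\,dk .
\end{equation}

\subsection*{Optimality of the coin-by-coin rate}

We now prove that $R_{\rm loc}$ cannot be improved. One could hope to gain by discarding the exponentially small tails of the walk, so we allow an error. Consider any sequence of separable strategies, with success probabilities $P_T>0$, that recover states whose trace distance from $\sigma_T$ tends to zero. We claim that for each $|r|<1$
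\begin{equation}\label{converse}
\liminf_{T\to\infty}\frac1T\ln\frac1{P_T}\ge f(r).
\end{equation}
The idea is that a state which moves ballistically in both directions must have many $w_j$ near the unit circle, and these make $K$ large. We start from a subsequence that attains the lower limit and pass to further subsequences when needed.

\emph{Choice of one outcome.} The recovered state has weight $\epsilon_T\to0$ outside the support of $\sigma_T$. Absorb the kicks into the states $\psi_i$ of (\ref{budget}). By Markov's inequality, those with weight at most $2\epsilon_T$ outside the support have total probability at least $P_T/2$. By (\ref{budget}), one of them has $K\le2/P_T$. Its projection onto the support equals $\alpha_T\langle\chi'_T|\Psi_T\rangle$, where $\chi'_T$ is a unit coin vector and $\alpha_T\ge1-o(1)$. We divide this state by $\alpha_T$ and assume that $\chi_T'\to\chi'$. For large $T$ this gives vectors $\psi_T$ with
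\begin{equation}\label{K3}
K(\psi_T)\le3/P_T
\end{equation}
and, in the sense of $L^2(dk)$,
\begin{equation}\label{waves}
\psi_T(e^{ik})=A_+e^{iT\Omega}+(-1)^TA_-e^{-iT\Omega}+o(1).
\end{equation}
Here $A_\pm(k)$ are the matrix elements, between $\chi'$ and $\chi$, of the two spectral projectors of $U(e^{ik})$.

The functions $A_\pm$ are smooth and have finitely many zeros. Indeed, they can vanish only if $\chi$ or $\chi'$ is an eigenvector of $U(e^{ik})$. For $\chi$ this means $e^{2ik}(C\chi)_0\chi_1=(C\chi)_1\chi_0$. The two coefficients cannot both be zero when $b\neq0$, and the same applies to $\chi'$.

Write $\psi_T=m_T\prod_j\ell^\pm_{w_j}$. Let $\nu_T^\pm$ be the measure that puts mass $1/T$ at $w_j$ for each factor of type $\pm$. We may assume that $\nu_T^\pm\to\nu^\pm$ weakly on the closed unit disk. We set $\nu_T=\nu_T^++\nu_T^-$ and $\nu=\nu^++\nu^-$.

\emph{Moments of $\nu$.} The derivative $\Omega'$ vanishes only at isolated points. By the Riemann--Lebesgue lemma,
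\begin{equation}\label{RL}
\int g(k)\,e^{inT\Omega(k)}dk\to0
\end{equation}
for every integrable $g$ and every integer $n\ne0$. For uniformly random $k$, the relative phase of the two waves in (\ref{waves}) is thus asymptotically uniform and independent of $k$. The distribution of $|\psi_T(e^{ik})|$ converges to that of $|A_+(k)+e^{i\varphi}A_-(k)|$ with uniform $\varphi$, which has no atom at zero. Hence $T^{-1}\ln|\psi_T(e^{ik})|\to0$ in measure.

On the other hand, by (\ref{modulus}) this function equals
\begin{equation}
\frac{\ln|m_T|}{T}-\mathrm{Re}\sum_{n\ge1}\frac{(-1)^ne^{2ink}}{n}\int w^nd\nu_T .
\end{equation}
The coefficients are bounded by $1/n$, so the series converges in $L^2$ to the same series with $\nu$ in place of $\nu_T$. This limit must then be constant in $k$, and its mean is zero. Therefore
\begin{equation}\label{moments}
\frac{\ln|m_T|}{T}\to0,\qquad\int w^nd\nu=0\quad(n\ge1).
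\end{equation}

Parametrize the unit circle by $-e^{-2ik}$ with $0\le k<\pi$. The Poisson kernel of an interior point $w$ is
\begin{equation}
{\cal P}_w(k)=\frac{1-|w|^2}{|1+we^{2ik}|^2}.
\end{equation}
Let $\nu_\partial$ be the part of $\nu$ on the circle and let $\beta(k)=\int_{|w|<1}{\cal P}_w(k)\,d\nu$. The measure $\nu_\partial+\beta\,dk/\pi$ is the balayage of $\nu$ onto the circle. It is a probability measure with the same moments $\int w^n$ as $\nu$. By (\ref{moments}) it is uniform,
\begin{equation}\label{sweep}
d\nu_\partial+\beta(k)\frac{dk}{\pi}=\frac{dk}{\pi}.
\end{equation}

\emph{Mass on the circle.} Fix $s<1$ such that the circle $|w|=s$ has no $\nu$-mass, and let $\beta_s^\pm(k)=\int_{|w|<s}{\cal P}_w(k)\,d\nu^\pm$. In $\psi_T$ replace every factor $\ell^-_w$ with $|w|<s$ by $\ell^+_w$. At $z=e^{ik}$ the ratio $\ell^+_w/\ell_w^-$ has modulus one and its phase has derivative $2{\cal P}_w(k)$. The replacement therefore multiplies $\psi_T$ by $e^{iTg_T(k)}$, where $g_T'\to2\beta_s^-$ uniformly and $g_T''$ is uniformly bounded. The product is again of the form (\ref{factor}), so it is supported on $|x|\le T$.

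Suppose that $2\beta_s^-+\Omega'>1$ on some interval, and let $\eta$ be a smooth real function with compact support inside it. For large $T$, the phase $T(g_T+\Omega)-xk$ has derivative at least $cT$ on this support for all $|x|\le T$, with some $c>0$. One integration by parts shows that the Fourier coefficients of $\eta\,e^{iT(g_T+\Omega)}$ at these $x$ are uniformly $O(1/T)$. By the Cauchy--Schwarz inequality, the overlap of this function with $e^{iTg_T}\psi_T$ is $O(T^{-1/2})$. However, by (\ref{waves}) and (\ref{RL}) the same overlap tends to $\int\eta A_+dk$. Since $\eta$ is arbitrary, $A_+$ vanishes on the interval, which is a contradiction.

The same argument applied to the second wave gives $2\beta_s^--\Omega'\le1$. Replacing $\ell^+_w$ by $\ell^-_w$ instead, and using the edge $x=-T$, gives $-2\beta_s^+\pm\Omega'\ge-1$. Thus $\beta_s^++\beta_s^-\le1-|\Omega'|$. We let $s\to1$ and use (\ref{sweep}) to get
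\begin{equation}\label{mass}
d\nu_\partial\ge|\Omega'(k)|\,\frac{dk}{\pi}.
\end{equation}

\emph{Lower bound on $K$.} By (\ref{onefactor}) and (\ref{moments}), $T^{-1}\ln L_{\psi_T}(\rho_r)$ tends to $\int\Phi\,d\nu$, where
\begin{equation}
\Phi(w)=\ln\big(|w+r|^2+1-r^2\big)
\end{equation}
is continuous on the closed disk. The triangle inequality shows that $\Phi\ge h$, where
\begin{equation}
h(w)=\ln\big|(w+r)^2+1-r^2\big| .
\end{equation}
Both zeros of the polynomial $w^2+2rw+1$ lie on the unit circle. So $h$ is harmonic in the disk and equals the Poisson integral of its integrable boundary values. Equation (\ref{sweep}) then gives $\int h\,d\nu=h(0)=0$, and
\begin{equation}
\int\Phi\,d\nu=\int(\Phi-h)\,d\nu\ge\int(\Phi-h)\,d\nu_\partial\ge f(r).
\end{equation}
The last step uses (\ref{mass}) and the fact that $\Phi-h$ at $w=-e^{-2ik}$ is the logarithm in (\ref{f2}). Together with (\ref{shrink}) and (\ref{K3}), this proves (\ref{converse}).

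Finally, we compare $R_{\rm loc}$ with $R$. Put $r_0=1/\cosh2\mu_0$. Equation (\ref{jensen}) at $z=e^{\mu_0}$ and Eq. (\ref{square}) give
\begin{equation}
-\ln R=\frac2\pi\int_0^{\pi/2}\ln\big[2a^2(1+r_0\tau)\big]\,d\theta .
\end{equation}
This is strictly less than $f(r_0)$, because $\tau+r_0>1+r_0\tau$ on the non-empty interval where $\tau>1$. Combining this with (\ref{achieve}) and (\ref{converse}), we arrive at our main result. For all $a,b>0$ and every initial coin state
\begin{equation}\label{main}
\lim_{T\to\infty}P_{\rm loc}(\sigma_T)^{1/T}=R_{\rm loc}<\frac{1+b^2}{2}=\lim_{T\to\infty}P_{\rm joint}^{1/T}.
\end{equation}
The limit on the left stays the same if all separable strategies and any vanishing error are allowed.

For the Hadamard walk (\ref{f1}) becomes
\begin{equation}
f(r)=\frac1\pi\int_0^{\frac\pi2}\!\ln\big[(1+r+2\cos\varphi)(1+r-2r\cos\varphi)\big]d\varphi .
\end{equation}
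We have $f(0)=4G/(3\pi)=0.3887\ldots$, where $G$ is Catalan's constant. The derivative is elementary,
\begin{equation}
\pi f'(r)=\frac{\mathrm{arccosh}\frac{2}{1+r}}{\sqrt{4-(1+r)^2}}+\frac{\pi}{2r}-\frac{\arccos\frac{-2r}{1+r}}{r\sqrt{(1+r)^2-4r^2}}
\end{equation}
for $0<r<1$. To three decimal places, $f'$ equals $0.105$, $0.069$, $0.031$ and $-0.011$ at $r=0$, $0.1$, $0.2$ and $0.3$. Since $f$ is concave, its maximum lies between $0.398$ and $0.410$. Therefore
\begin{equation}
0.663<R_{\rm loc}<0.672,
\end{equation}
to be compared with $R=3/4$.

\subsection*{Uniform distribution}

Let us turn to the uniform superposition, $\psi_x=1/\sqrt{T+1}$. Here $\tilde\psi(t)$ equals $(T+1)^{-1/2}\sum_{n=0}^Tt^n$ up to a phase, and all $|w_j|=1$. Projecting the $j$-th coin onto the $j$-th factor, in a fixed order, would succeed with probability $(T+1)4^{-T}$.

The adaptive protocol does much better, and in this case it can be simplified. The numbers (\ref{onefactor}) do not depend on $r_3$. We may therefore define $I(S)$ as an integral over the three-dimensional cone of positive matrices with equal diagonal entries. The argument (\ref{translate}) gives $\tr(\rho E_?)\ge0$ for all $\rho$ with $r_3=0$, and hence for all $\rho$. The radial weight is now $s^2ds$, so the success probability is $1/[\binom{T+2}{2}K_0]$, where $K_0$ is the average of $L_\psi$ over the equatorial disk.

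On this disk (\ref{outer}) is an equality, and $s=|t|^2$ has density $4(1-s)/(1+s)^3$. Averaging first over the phase of $t$, we find
\begin{equation}
K_0=\frac{2^{T+2}}{T+1}\int_0^1\frac{1-s^{T+1}}{(1+s)^{T+3}}\,ds=\frac{2\,(2^{T+1}-1)}{(T+1)(T+2)} .
\end{equation}
As a result, the uniform superposition is recovered coin by coin with probability exactly
\begin{equation}\label{uniform}
P_{\rm success}=\frac{1}{2^{T+1}-1},
\end{equation}
and no kick has to be undone. This is within a factor $2(T+1)$ of the value $(T+1)2^{-T}$, which no strategy can exceed \cite{LKK}.

\section{Conclusions}

We determined how efficiently a quantum walk can be recovered from the MCQW. A joint measurement restores its complete state with the optimal probability (\ref{joint}), which settles the question about better strategies raised in \cite{LKK}. If the coins are measured separately, the optimal probability of any pure target is given, up to a polynomial factor, by one average over the Bloch ball, and an explicit adaptive protocol attains it.

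The two ballistic targets of \cite{LKK} turn out to behave differently. For the uniform superposition a joint measurement offers at most a linear advantage. For the DTQW it offers an exponential one, even over separable strategies that recover the state with a vanishing error. Equation (\ref{f2}) expresses the cost of separate measurements through the group velocity of the walk.

We did not determine the exact polynomial factor in (\ref{sandwich}), nor the coin-by-coin rate at a fixed non-zero error. It would also be interesting to know how the rate grows from $R_{\rm loc}$ to $R$ when a small quantum memory is available.

\end{document}
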